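\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{framework}[theorem]{Framework}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\riesz}{\mathcal R}
\newcommand{\net}{\mathsf V}
\newcommand{\one}{\mathbf 1}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\Dom}{\operatorname{Dom}}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\AC}{\mathrm{AC}}
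\newcommand{\UVG}{\mathrm{UVG}(V)}
\newcommand{\HKE}{\mathrm{HKE}(\Psi)}
\newcommand{\Grad}{\mathrm{Grad}(\Psi)}
\newcommand{\PI}{\mathrm{PI}}
\newcommand{\R}[1]{\mathrm R_{#1}}
\newcommand{\RR}[1]{\mathrm{RR}_{#1}}
\newcommand{\SG}[1]{\mathrm{SG}_{#1}}
\newcommand{\M}[1]{\mathrm M_{#1}}
\newcommand{\wt}{\widetilde}

\title{Riesz transform on local trees:\\ small scales and reduction to a metric graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\riesz=\partial(-\Delta)^{-1/2}$ be the Riesz transform of a uniform local tree, acting from $L^p$ of a reference measure $m$ to $L^p$ of the length measure. Baudoin, Chen and Chen proved that $\riesz$ is bounded for $2\le p<\infty$ under uniform volume growth and heat kernel and gradient estimates that are Gaussian at large scales, provided that near zero the scale function is Gaussian or satisfies a Dini condition. We remove this proviso, and we replace the kernel estimates by one $L^\infty$ gradient bound for the semigroup. More generally, suppose only that $m$ is locally doubling and that unit balls have comparable measures. We show that, for each $p\in(1,\infty)$, $\riesz$ is bounded if and only if $(m(B(x,r))/r)^{1/2-1/p}$ is bounded for $r\le1$ and the Riesz transform of an embedded metric graph is bounded. The reverse inequality admits the same reduction. The main step is a weak type $(1,1)$ estimate for the adjoint of the local Riesz transform, proved without heat kernel bounds. As an application, $\riesz$ is bounded for all $p\in[2,\infty)$ on every uniform local tree with uniform volume growth and a geometric group action.
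\end{abstract}

\tableofcontents

\section{Introduction}

On $\mathbb R^n$ the norms $\|\nabla u\|_p$ and $\|(-\Delta)^{1/2}u\|_p$ are comparable for $1<p<\infty$, because the Riesz transform $\nabla(-\Delta)^{-1/2}$ is a Calder\'on--Zygmund operator. Strichartz \cite{Str83} asked how much of this survives on a complete Riemannian manifold, and Bakry \cite{Bak87} showed that all of it does when the Ricci curvature is non-negative. For $1<p\le2$, Coulhon and Duong \cite{CD99} deduced boundedness from volume doubling and a Gaussian upper bound. R.~Chen, Jiang, Li and Li \cite{CJLL26} have since shown that this range requires no hypothesis.

The range $p>2$ does depend on the geometry. Under doubling and a Poincar\'e inequality, boundedness is equivalent to an $L^p$ gradient bound for the heat semigroup \cite{ACDH04,CJKS20}, and it holds for $p$ slightly above $2$ \cite{AC05}. P.~Chen, Duong, Li and Yan \cite{CDLY26} recently obtained all $p>2$ on manifolds from the domination $|\nabla e^{t\Delta}f|^2\le Ce^{t\Delta}|\nabla f|^2$ alone. On many fractal-like graphs and manifolds, where diffusion is slow at large scales, boundedness fails for every $p>2$ \cite{CCFR17,Fen25}.

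A different situation arises on spaces that are locally real trees. There the gradient is integrated against a length measure $\nu$, which may be locally infinite and singular with respect to the reference measure $m$. Two papers of Baudoin, A.~Chen and L.~Chen are our starting point.
\begin{itemize}[leftmargin=*]
\item In \cite[Theorem~1.3]{BCC26a} they assume uniform volume growth, heat kernel estimates $\HKE$ and a pointwise gradient estimate $\Grad$. The scale function $\Psi$ is required to be \emph{eventually Gaussian}, that is, $\Psi(r)\lesssim r^2$ for large $r$. They prove boundedness for all $p\in[2,\infty)$ if, in addition,
\begin{equation}\label{e.dini}
\int_0^1\Big(\frac{\Psi(r)}{r^2}\Big)^{\frac12-\frac1q}\frac{\mathrm dr}{r}<\infty\ \text{ for some }q\in(2,\infty),\qquad\text{or}\qquad \Psi(r)\asymp r^2\ \text{ near }0.
\end{equation}
Scales such as $r^2/\log(e/r)$ are left open \cite[Remark~1.4(d)]{BCC26a}. They also show that, under uniform volume growth and $\HKE$, boundedness for some $p<2$ forces $m\asymp\nu$ \cite[Theorem~1.5]{BCC26a}.
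\item In \cite{BCC26b} they treat Ahlfors regular real trees. They find the critical power of the Laplacian, and they decide which weak and strong estimates hold at that power.
\end{itemize}

We show that \eqref{e.dini} can be dropped. In fact the problem splits into an elementary condition on the measure of small balls and a problem on a metric graph. The splitting holds in the following setting, which allows exponential volume growth.

\begin{framework}\label{f.main}
The following assumptions are in force throughout.
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=*]
\item $(\T,d)$ is an unbounded, proper, geodesic \emph{uniform local tree}: for some $\iota>0$, every ball of radius $\iota$ is a real tree for the restricted metric. We multiply $d$ by a constant so that $\iota\ge100$. The \emph{length measure} $\nu$ is the restriction of the Hausdorff measure $\mathcal H^1$ to the \emph{skeleton}, the union of all open geodesic segments.
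\item\label{it.F2} $m$ is a Radon measure with full support. There is $N$ such that $N^{-1}\le m(B(x,1))\le N$ for all $x$, and every ball of radius $r\le100$ is covered by $N$ balls of radius $r/2$.
\item $\partial$ is the derivative along arcs, and $\E(u,v)=\int\partial u\,\partial v\dif\nu$ is the canonical Dirichlet form on $L^2(m)$, with domain $\F$ (see Section~\ref{s.prelim}). We write $L=-\Delta$ for its non-negative generator and $P_t=e^{-tL}$. The Riesz transform is the isometry $\riesz:L^2(m)\to L^2(\nu)$ with $\riesz L^{1/2}u=\partial u$ for $u\in\F$.
\end{enumerate}
\end{framework}

We denote the norm of $L^p(m)$ by $\|\cdot\|_p$ and that of $L^p(\nu)$ by $\|\cdot\|_{p,\nu}$.

\begin{definition}
We give names to the following properties.
\begin{enumerate}[(1),leftmargin=*]
\item The \emph{Riesz inequality} $\R p$: $\|\riesz f\|_{p,\nu}\le C\|f\|_p$ for $f\in L^2(m)\cap L^p(m)$.
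\item The \emph{reverse Riesz inequality} $\RR p$: $\|L^{1/2}u\|_p\le C\|\partial u\|_{p,\nu}$ for $u\in\F$.
\item The \emph{semigroup gradient bound} $\SG p$: $\|\partial P_tf\|_{p,\nu}\le Ct^{-1/2}\|f\|_p$ for $t\ge1$ and $f\in L^2(m)\cap L^p(m)$.
\item \emph{Uniform volume growth} $\UVG$: $m(B(x,r))\asymp V(r)$ for all $x$ and $r>0$, where $V$ is increasing and $V(2r)\le CV(r)$.
\item The \emph{large-scale Poincar\'e inequality} $\PI$: for $x\in\T$, $r\ge1$ and $u\in\F$,
\begin{equation}\label{e.PI}
\min_{c\in\mathbb R}\int_{B(x,r)}|u-c|^2\dif m\le Cr^2\int_{B(x,Cr)}|\partial u|^2\dif\nu .
\end{equation}
\end{enumerate}
\end{definition}

The first theorem contains \cite[Theorem~1.3]{BCC26a}.

\begin{theorem}\label{t.main}
Assume $\UVG$.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item If $\SG\infty$ holds, then $\R p$ holds for all $p\in[2,\infty)$ and $\RR q$ holds for all $q\in(1,2]$.
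\item If $\PI$ holds, then there is $p_*\in(2,\infty]$ such that, for $p\in(2,\infty)$,
\[
\R p\iff\SG p\iff p<p_* .
\]
For these $p$, $\RR{p/(p-1)}$ holds as well.
\end{enumerate}
In particular, suppose that $\HKE$ holds with $\Psi$ eventually Gaussian. Then \textup{(2)} applies, and if $\Grad$ also holds, then \textup{(1)} applies. No condition on $\Psi$ near zero is needed.
\end{theorem}

\begin{remark}\label{r.main}
\begin{enumerate}[(a),leftmargin=*]
\item Put $\rho=\Psi^{-1}(t)$ and $\Phi=\sup_{r>0}(d(x,y)/r-t/\Psi(r))$. Under $\UVG$, the condition $\HKE$ says that the heat kernel satisfies $p_t(x,y)\lesssim V(\rho)^{-1}e^{-c\Phi}$, and $p_t(x,y)\gtrsim V(\rho)^{-1}$ when $d(x,y)\le c\rho$. The condition $\Grad$ says that $|\partial_yp_t(x,y)|\lesssim\rho^{-1}V(\rho)^{-1}e^{-c\Phi}$. The first gives \eqref{e.PI} with $\Psi(r)$ in place of $r^2$, and together they give $\|\partial P_tf\|_{\infty,\nu}\lesssim\rho^{-1}\|f\|_\infty$ \cite[Propositions~3.14 and~3.9]{BCC26a}. For eventually Gaussian $\Psi$ these imply $\PI$ and $\SG\infty$. So the last assertion of the theorem follows from (1) and (2).
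\item\label{it.uvg} $\UVG$ implies \ref{it.F2}, since $m$ is then doubling. It also implies
\begin{equation}\label{e.upper}
m(B(x,r))\le Cr\qquad(x\in\T,\ 0<r\le1).
\end{equation}
Indeed, a geodesic of length $1$ contains the centres of at least $1/(2r)$ disjoint balls of radius $r$, so that $V(r)\lesssim rV(2)$.
\end{enumerate}
\end{remark}

The second theorem assumes nothing about the heat kernel or about large balls. A \emph{core} of $\T$ is a metric graph $\Gamma\subset\T$ from which the rest of $\T$ hangs in pieces of bounded size (Definition~\ref{d.core}). Cores always exist. We equip a core with its length measure, so that it has a Riesz transform of the classical kind. For $p\in(1,\infty)$, consider the condition
\begin{equation}\tag{$\mathrm M_p$}
\sup_{x\in\T,\ 0<r\le1}\Big(\frac{m(B(x,r))}{r}\Big)^{\frac12-\frac1p}<\infty .
\end{equation}
For $p>2$ this is \eqref{e.upper}, and for $p<2$ it says that $m(B(x,r))\gtrsim r$.

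\begin{theorem}\label{t.core}
Assume that $m(B(x,2r))\le Cm(B(x,r))$ for $x\in\T$ and $r\le1$. Let $\Gamma$ be a core, let $p\in(1,\infty)$, and let $p'=p/(p-1)$. Then
\begin{align*}
\R p\text{ holds on }\T&\iff \M p\text{ holds, and }\R p\text{ holds on }\Gamma,\\
\RR{p'}\text{ holds on }\T&\iff \M p\text{ holds, and }\RR{p'}\text{ holds on }\Gamma.
\end{align*}
For $p<2$ both conditions on $\Gamma$ are automatic, so that $\R p\iff\RR{p'}\iff\M p$.
\end{theorem}

Local doubling is used only for the necessity of $\M p$. Under $\UVG$ and for $p>2$, the theorem says that $\R p$ depends only on the core. For $p<2$, it removes $\HKE$ from the volume rigidity in \cite[Theorem~1.5]{BCC26a} and adds the converse, which we deduce from \cite{CJLL26}. The theorem does not decide which metric graphs satisfy $\R p$ for $p>2$.

For the proofs, put $G=(I+L)^{-1}$ and write $u=Gu+(u-Gu)$. This is a variant of the splitting into low and high frequencies in \cite{Che15,BCC26a}.
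\begin{enumerate}[(a),leftmargin=*]
\item For the low frequencies, we construct $L^p$-bounded operators $T,S$ from $\T$ to $\Gamma$ with $L_\Gamma T=SL$, and a similar pair in the opposite direction. Complex interpolation then compares $L^{1/2}$ with $L_\Gamma^{1/2}$. This replaces the good-$\lambda$ argument of \cite{BCC26a}. On $\Gamma$ the results of \cite{AC05,CJKS20} are available, and they lead to Theorem~\ref{t.main}.
\item The Dini condition arises in \cite{BCC26a} when the $L^p$ norms of the high frequencies are summed over all scales. We use the following endpoint estimate instead.
\end{enumerate}

\begin{theorem}\label{t.local}
Assume \eqref{e.upper}, and let $W:L^2(\nu)\to L^2(m)$ be the adjoint of $\partial(I+L)^{-1/2}$. Then
\begin{equation}\label{e.weak}
m(\{|WF|>\lambda\})\le C\lambda^{-1}\|F\|_{1,\nu}\qquad(\lambda>0,\ F\in L^1(\nu)\cap L^2(\nu)).
\end{equation}
Consequently, $\partial(I+L)^{-1/2}$ is bounded from $L^p(m)$ to $L^p(\nu)$ for all $p\in[2,\infty)$.
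\end{theorem}

As in \cite{BCC26b}, the bad part of $F$ is written as a sum of derivatives of cut-off primitives; compare the decomposition of Sobolev functions in \cite{AC05}. Two changes free the argument from heat kernel bounds and from doubling of $m$. The stopping rule compares the mass of $|F|\nu$ in a ball with the radius of the ball, in the spirit of non-homogeneous Calder\'on--Zygmund theory \cite{NTV98}. The tails are estimated by the energy of a cutoff function.

These results have the following applications.

\begin{corollary}\label{c.app}
Each of the following hypotheses implies $\R p$ for all $p\in[2,\infty)$ and $\RR q$ for all $q\in(1,2]$.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item $\UVG$ holds, and some group acts on $\T$ geometrically, that is, isometrically, properly discontinuously and cocompactly.
\item \eqref{e.upper} holds, and the bottom of the spectrum of $L$ is positive.
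\end{enumerate}
\end{corollary}

In \cite[Theorems~1.3 and~5.6]{BCC26a}, the conclusion of (1) requires \eqref{e.dini} and a bounded displacement condition, which forces the group to be virtually abelian. Example~\ref{ex.comb} gives a space with $\Psi(r)\asymp r^2/\log(e/r)$ near zero, and spaces modelled on the Heisenberg group and on the regular tree. On each of them $\R p$ holds exactly for $p\ge2$, and $\RR p$ holds exactly for $p\le2$.

Section~\ref{s.prelim} sets up the calculus and constructs cores. Section~\ref{s.resolvent} estimates the resolvent and compares $\T$ with $\Gamma$. Theorems~\ref{t.core} and~\ref{t.local} are proved in Section~\ref{s.riesz}. Section~\ref{s.large} contains the proofs of Theorem~\ref{t.main} and Corollary~\ref{c.app}, followed by the example. Operator-theoretic facts and quoted theorems are in Appendix~\ref{s.appendix}.

\begin{notation}
Balls are open, and functions are real-valued except in interpolation arguments. We write $a\lesssim b$ for $a\le Cb$, where $C$ depends only on the exponent and the constants in the hypotheses, and $a\asymp b$ for $a\lesssim b\lesssim a$. A norm inequality is void if its right side is infinite. We put $\E(u)=\E(u,u)$ and $\|u\|_{W^{1,p}}=\|u\|_p+\|\partial u\|_{p,\nu}$. The brackets $\langle\cdot,\cdot\rangle$ denote the inner product of $L^2(m)$.
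\end{notation}

\section{Preliminaries}\label{s.prelim}

\subsection{Calculus on local trees}

If $d(x,y)<\iota$, there is exactly one geodesic $[x,y]$ from $x$ to $y$. Two points of a ball of radius at most $\iota$ are joined by a geodesic inside that ball. Let $\AC$ be the space of continuous functions that are absolutely continuous on every geodesic segment. The skeleton is a countable union of segments. Once these are oriented, each $u\in\AC$ has a derivative $\partial u$, defined $\nu$-a.e. A change of orientation multiplies $\partial$ by a fixed sign function. The Leibniz rule, the chain rule and the fundamental theorem of calculus hold; see \cite[Section~2.1]{BCC26a}. In particular, if $\gamma$ is a geodesic from $x$ to $y$, then
\begin{equation}\label{e.morrey}
|u(x)-u(y)|\le d(x,y)^{1-1/p}\|\partial u\|_{L^p(\gamma,\nu)}\qquad(u\in\AC,\ 1\le p\le\infty).
\end{equation}

Fix a maximal $1$-separated set $\net\subset\T$. The balls $B(v,1)$, $v\in\net$, cover $\T$. Since $\T$ is geodesic, \ref{it.F2} implies that, for each fixed $R$, the balls $B(v,R)$ have bounded overlap and bounded measure. For a continuous function $u$ and a signed Radon measure $\sigma$, put
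\[
[u]_p=\Big\|\big(\sup_{B(v,1)}|u|\big)_{v\in\net}\Big\|_{\ell^p},\qquad
[\sigma]_p=\Big\|\big(|\sigma|(B(v,1))\big)_{v\in\net}\Big\|_{\ell^p}.
\]
Enlarging the radius or changing $\net$ gives equivalent norms. By \eqref{e.morrey}, \ref{it.F2} and H\"older's inequality, for $1\le p\le\infty$ and $u\in\AC$,
\begin{equation}\label{e.amalgam}
\|u\|_p\lesssim[u]_p\lesssim\|u\|_{W^{1,p}},\qquad [fm]_p\lesssim\|f\|_p,\qquad \int|u|\dif|\sigma|\le[u]_p[\sigma]_{p'}.
\end{equation}

The next lemma is a version of \cite[Lemma~2.17]{BCC26a} that records the shape of the derivative. Put $N_0=N^2$.

\begin{lemma}\label{l.cutoff}
Let $x\in\T$ and $0<r\le20$. There is a Lipschitz function $\eta=\eta_{x,r}$ with
\[
\one_{B(x,r)}\le\eta\le\one_{B(x,3r)},\qquad \partial\eta=-r^{-1}\one_{E}\,\partial d(x,\cdot).
\]
Here $E=E_{x,r}$ is a union of at most $N_0$ segments $[a_j,z_j]\subset[x,z_j]\setminus B(x,r)$ with disjoint interiors, and $d(x,z_j)=2r$. In particular, $\nu(E)\le N_0r$.
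\end{lemma}

\begin{proof}
We work in the tree $B(x,\iota)$. Let $Z$ be the set of points at distance $2r$ from $x$ that lie on a segment $[x,y]$ of length $3r$. Endpoints $y$ belonging to distinct points of $Z$ are more than $2r$ apart, and they lie in $B(x,4r)$. Hence $Z=\{z_1,\dots,z_n\}$ with $1\le n\le N_0$.

Put $Y=\bigcup_j[x,z_j]$, and let $h(y)$ be the length of $[x,y]\cap Y$. The function $h$ is $1$-Lipschitz, equals $d(x,\cdot)$ on $Y$, and is locally constant off $Y$. Also $h(y)=2r$ when $d(x,y)\ge3r$. Take $\eta=\min(1,2-h/r)$, extended by zero, and let $[a_j,z_j]$ be the closure of $[x,z_j]\setminus\big(B(x,r)\cup\bigcup_{i<j}[x,z_i]\big)$.
\end{proof}

The following decomposition is the one used in \cite{BCC26b}. We will also need the estimate \eqref{e.div}, which says that the divergence of $g$ is a finite measure.

\begin{lemma}\label{l.primitive}
Let $0<r\le20$ and $1\le p\le\infty$. Let $F\in L^2(\nu)\cap L^p(\nu)$ vanish outside $B(x,r)$, and put $\alpha=r^{1-1/p}\|F\|_{p,\nu}$. Then $F=\partial b+g$, where $b\in\AC$,
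\begin{equation}\label{e.bg}
|b|\le\alpha\one_{B(x,3r)},\qquad |g|\le\alpha r^{-1}\one_{E_{x,r}},
\end{equation}
and
\begin{equation}\label{e.div}
\Big|\int g\,\partial u\dif\nu\Big|\le N_0\alpha r^{-1}\osc_{B(x,3r)}u\qquad(u\in\AC).
\end{equation}
\end{lemma}

\begin{proof}
For $y\in B(x,\iota)$, put $k(y)=\int_{[x,y]}F\,\partial d(x,\cdot)\dif\nu$. Then $|k(y)-k(y')|\le d(y,y')^{1/2}\|F\|_{2,\nu}$, the function $k$ is absolutely continuous on arcs, and $\partial k=F$. H\"older's inequality gives $|k|\le\alpha$. Put $b=\eta_{x,r}k$ and $g=-k\,\partial\eta_{x,r}$. The Leibniz rule gives $F=\partial b+g$, and \eqref{e.bg} is clear. Since $F$ vanishes on $[a_j,z_j]$, the function $k$ is constant there. Therefore
\[
\int g\,\partial u\dif\nu=r^{-1}\sum_jk(z_j)\big(u(z_j)-u(a_j)\big),
\]
which gives \eqref{e.div}.
\end{proof}

\subsection{The Dirichlet form and the Riesz transform}

Let $\F=\{u\in\AC:\|u\|_{W^{1,2}}<\infty\}$, with inner product $(u,v)_\F=\E(u,v)+\langle u,v\rangle$. The form $\E$ is closed by \cite[Lemma~2.8(4)]{BCC26a}, which needs only that $m$ is a Radon measure with full support. It is densely defined by Lemma~\ref{l.cutoff} and the Stone--Weierstrass theorem, and it is Markovian by the chain rule.

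If $Lu=0$, then $u$ is constant by \eqref{e.morrey}, and so $u=0$ because $m(\T)=\infty$. Thus $L^{1/2}$ has dense range, and the isometry $\riesz$ is well defined. The property $\R p$ is equivalent to
\begin{equation}\label{e.Rform}
\|\partial u\|_{p,\nu}\lesssim\|L^{1/2}u\|_p\qquad(u\in\F).
\end{equation}
To deduce $\R p$ from \eqref{e.Rform}, take $u=t^{1/2}(I+tL)^{-1/2}f$. Then $\|L^{1/2}u\|_p\le2\|f\|_p$ by Lemma~\ref{l.mult}, and $L^{1/2}u\to f$ in $L^2(m)$ as $t\to\infty$, so Fatou's lemma applies. The identity $\langle L^{1/2}u,f\rangle=\int\partial u\,\riesz f\dif\nu$ gives the usual duality
\begin{equation}\label{e.duality}
\R p\ \Longrightarrow\ \RR{p'}.
\end{equation}

\subsection{Large-scale geometry: the core}

\begin{definition}\label{d.core}
A \emph{core} of $\T$ is a set $\Gamma\subset\T$ with the following properties.
\begin{enumerate}[label=\textup{(C\arabic*)},leftmargin=*]
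\item\label{it.C1} $\Gamma$ is the union of a family of geodesic segments, and the number of these segments that meet a ball of radius $1$ is uniformly bounded.
\item\label{it.C2} There is a $1$-Lipschitz retraction $\pi:\T\to\Gamma$ that is locally constant on $\T\setminus\Gamma$ and satisfies $D:=\sup_xd(x,\pi(x))<\infty$.
\end{enumerate}
\end{definition}

If a group $H$ acts geometrically on $\T$, then
\begin{equation}\label{e.proper}
\sup_{x,y\in\T}\#\{h\in H:d(hx,y)\le R\}<\infty\qquad\text{for each }R>0,
\end{equation}
because $x$ and $y$ can be moved into a fixed compact set.

\begin{lemma}\label{l.exist}
$\T$ has a core. If a group acts geometrically on $\T$, there is an invariant core.
\end{lemma}

\begin{proof}
Let $\mathsf W\subset\T$ be a set such that every unit ball contains at least one and at most a fixed number of its points. One may take $\mathsf W=\net$. For a geometric action, \eqref{e.proper} allows us to take a finite union of orbits instead. Let $\Gamma$ be the union of the segments $[v,w]$ with $v,w\in\mathsf W$ and $0<d(v,w)\le3$. Then \ref{it.C1} holds, $\Gamma$ is closed, and $\mathsf W\subset\Gamma$.

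We claim that $[a,b]\subset\Gamma$ if $a,b\in\Gamma$ and $d(a,b)\le10$. Let $v$ and $v'$ be endpoints of defining segments through $a$ and $b$. Subdivide $[v,v']$ into steps of length at most $1$, and replace each interior division point by a point of $\mathsf W$ at distance less than $1$. Consecutive points are then at most $3$ apart. This produces a path from $a$ to $b$ in $\Gamma\cap B(a,30)$. A path in a real tree contains the segment between its endpoints, so the claim follows.

Thus, for each $x\in\T$, the set $\Gamma\cap\overline{B(x,5)}$ is a compact subtree of $B(x,\iota)$. It contains every point of $\Gamma$ that is nearest to some point of $B(x,1)$. The nearest point projection onto a compact subtree is single-valued, $1$-Lipschitz, and locally constant off the subtree. So the nearest point projection $\pi$ onto $\Gamma$ has these properties locally. It is globally $1$-Lipschitz because $\T$ is geodesic, and $D\le1$.
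\end{proof}

From now on $\Gamma$ is a fixed core, and $m_\Gamma=\nu|_\Gamma$. Objects attached to $(\Gamma,d,m_\Gamma)$ carry the index $\Gamma$. Norms of functions on $\Gamma$ are taken with respect to $m_\Gamma$.

\begin{lemma}\label{l.core}
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item $(\Gamma,d,m_\Gamma)$ satisfies Framework~\ref{f.main}. Its length measure is $m_\Gamma$, and $m_\Gamma(B(x,r))\asymp r$ for $x\in\Gamma$ and $r\le1$.
\item Let $u\in\F$, $\phi\in\F_\Gamma$ and $1\le p\le\infty$. Then $u|_\Gamma\in\F_\Gamma$ and $\phi\circ\pi\in\F$. Moreover, $|\partial(\phi\circ\pi)|=\one_\Gamma|\partial\phi|$, and
\begin{gather}
\E(u,\phi\circ\pi)=\E_\Gamma(u|_\Gamma,\phi),\label{e.adj}\\
\|u|_\Gamma\|_{W^{1,p}}\lesssim\|u\|_{W^{1,p}},\qquad \|\phi\circ\pi\|_{W^{1,p}}\lesssim\|\phi\|_{W^{1,p}},\label{e.trace}\\
\|u-u\circ\pi\|_{W^{1,p}}\lesssim\|\partial u\|_{p,\nu}.\label{e.hang}
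\end{gather}
\item If $\T$ satisfies $\UVG$, then $\Gamma$ satisfies $\mathrm{UVG}(V_\Gamma)$, where $V_\Gamma(r)=rV(1)$ for $r\le1$ and $V_\Gamma(r)=V(r)$ for $r\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $\Gamma$ is closed and unbounded, and it inherits the covering property in \ref{it.F2}. The map $\pi$ sends a geodesic with endpoints in $\Gamma$ to a geodesic in $\Gamma$. So $\Gamma$ is geodesic, and $[x,y]\subset\Gamma$ whenever $x,y\in\Gamma$ and $d(x,y)<\iota$. Hence its balls of radius $\iota$ are real trees. By \ref{it.C1}, both $m_\Gamma$ and the length measure of $\Gamma$ equal $\mathcal H^1|_\Gamma$. A ball of radius $r\le1$ in $\Gamma$ contains an open segment of length $r$. It meets boundedly many of the segments in \ref{it.C1}, each in length at most $2r$.

(2) A segment of length less than $\iota$ meets $\Gamma$ in a closed connected set, possibly empty, and $\pi$ is constant on each remaining piece. So $\phi\circ\pi\in\AC$, with the stated derivative, and \eqref{e.adj} follows. We have $\|u|_\Gamma\|_p\lesssim[u]_p$, and $[\phi\circ\pi]_p\lesssim[\phi]_p$ because $D<\infty$. With \eqref{e.amalgam} this gives \eqref{e.trace}. Finally, $\partial(u-u\circ\pi)=\one_{\T\setminus\Gamma}\partial u$, and $|u(x)-u(\pi(x))|\lesssim\|\partial u\|_{L^p(B(x,D+1),\nu)}$ by \eqref{e.morrey}. This gives \eqref{e.hang}.

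(3) For $v\in\net$ we have $m_\Gamma(B(v,D+1))\asymp1\asymp m(B(v,1))$. Counting points of $\net$, we get
\[
m_\Gamma(B(x,r))\lesssim m(B(x,r+2)),\qquad m(B(x,r))\lesssim m_\Gamma(B(x,r+D+2)).
\]
Now use the doubling of $V$ for large $r$, and (1) for bounded $r$.
\end{proof}

\section{Resolvent estimates and their consequences}\label{s.resolvent}

Only Framework~\ref{f.main} is assumed in this section.

\subsection{Gradient estimates for the resolvent}

\begin{lemma}\label{l.localgrad}
Let $u\in\F$, and let $\sigma$ be a signed Radon measure with $\E(u,b)=\int b\dif\sigma$ for all compactly supported $b\in\F$. Then, for $x\in\T$, $0<r\le20$ and $1\le p\le\infty$,
\[
\|\partial u\|_{L^p(B(x,r),\nu)}\le r^{1/p}\Big(|\sigma|(B(x,3r))+N_0r^{-1}\osc_{B(x,3r)}u\Big).
\]
\end{lemma}

\begin{proof}
Let $F\in L^2(\nu)$ vanish outside $B(x,r)$, with $\|F\|_{p',\nu}\le1$. Lemma~\ref{l.primitive} with exponent $p'$ gives $F=\partial b+g$ with $\alpha\le r^{1/p}$. Then $b\in\F$, and $\int F\,\partial u\dif\nu=\int b\dif\sigma+\int g\,\partial u\dif\nu$. Apply \eqref{e.bg} and \eqref{e.div}, and take the supremum over $F$.
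\end{proof}

We extend $G=(I+L)^{-1}$ to measures. If $[\sigma]_2<\infty$, then by \eqref{e.amalgam} there is a unique $G\sigma\in\F$ with $(G\sigma,u)_\F=\int u\dif\sigma$ for all $u\in\F$. For $f\in L^2(m)$ we have $G(fm)=Gf$.

\begin{proposition}\label{p.resolvent}
If $[\sigma]_2<\infty$ and $1\le p\le\infty$, then $\|G\sigma\|_{W^{1,p}}\lesssim[\sigma]_p$. In particular, $\|Gf\|_{W^{1,p}}\lesssim\|f\|_p$ for $f\in L^2(m)$.
\end{proposition}

\begin{proof}
Put $k_x=G\delta_x$. Then $k_x(y)=k_y(x)$ and $G\sigma(x)=\int k_x\dif\sigma$. The Markov property of $G$, together with continuity and the full support of $m$, gives $k_x\ge0$ and $\int k_x\dif m\le1$.

We first prove a Harnack inequality by Moser's logarithmic estimate. Let $v\in\net$ and $\varepsilon>0$, and put $\eta=\eta_{v,1}$ and $\ell=\log(k_x+\varepsilon)$. The function $\chi=\eta^2/(k_x+\varepsilon)$ lies in $\F$, and
\[
0\le\chi(x)=(k_x,\chi)_\F\le\int\big(2\eta\,\partial\eta\,\partial\ell-\eta^2|\partial\ell|^2\big)\dif\nu+\|\eta\|_2^2 .
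\]
Hence $\int\eta^2|\partial\ell|^2\dif\nu\le4\E(\eta)+2\|\eta\|_2^2\lesssim1$. By \eqref{e.morrey}, the oscillation of $\ell$ on $B(v,1)$ is uniformly bounded. Letting $\varepsilon\to0$ gives $\sup_{B(v,1)}k_x\lesssim\inf_{B(v,1)}k_x$.

For $v,w\in\net$, let $K(v,w)$ be the supremum of $k_x(y)$ over $B(v,1)\times B(w,1)$. The Harnack inequality in each variable gives $K(v,w)\lesssim\int_{B(w,1)}k_v\dif m$. So the symmetric matrix $K$ has bounded row sums, and Schur's test yields $[G\sigma]_p\lesssim[\sigma]_p$.

Finally, apply Lemma~\ref{l.localgrad} to $u=G\sigma$ and the measure $\sigma-um$. It gives
\[
\|\partial u\|_{L^p(B(v,1),\nu)}\lesssim|\sigma|(B(v,3))+\sup_{B(v,3)}|u|.
\]
Taking $\ell^p$ norms over $v\in\net$ finishes the proof.
\end{proof}

\begin{lemma}\label{l.fibre}
If $w\in\Dom(L)$ and $1\le p\le\infty$, then $\|w-w\circ\pi\|_{W^{1,p}}\lesssim\|Lw\|_p$.
\end{lemma}

\begin{proof}
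Put $y=w-w\circ\pi$ and $\sigma=(Lw)m$. Let $a\in\Gamma$ and $U=\pi^{-1}(a)$. The set $U$ is compact and $U\setminus\{a\}$ is open. Since $y(a)=0$, the function $\chi=\one_Uy$ lies in $\F$, and $\partial\chi=\one_U\partial w$. By \eqref{e.morrey},
\[
\sup|\chi|^2\le D\,\E(\chi)=D\,\E(w,\chi)\le D\,|\sigma|(U)\sup|\chi| .
\]
Thus $|y(x)|\le D|\sigma|(B(x,2D+1))$ for every $x$, and so $\|y\|_p\lesssim[\sigma]_p\lesssim\|Lw\|_p$.

For $u\in\F$ we have $\E(y,u)=\E(w,u-u\circ\pi)=\int u\dif(\sigma-\pi_*\sigma)$. This means that $y=G(\sigma-\pi_*\sigma+ym)$. Since $[\pi_*\sigma]_p\lesssim[\sigma]_p$, the claim follows from Proposition~\ref{p.resolvent}.
\end{proof}

\subsection{Comparison with the core}

For $u\in L^2(m)$ and $\phi\in L^2(m_\Gamma)$, define
\begin{align*}
Tu&=G_\Gamma\big((Gu)|_\Gamma\big),& Su&=G_\Gamma\big(\pi_*((Gu)m)\big),\\
\wt T\phi&=G\big((G_\Gamma\phi)\circ\pi\big),& \wt S\phi&=G\big((G_\Gamma\phi)m_\Gamma\big).
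\end{align*}
Proposition~\ref{p.resolvent} holds on both spaces. With \eqref{e.trace} it gives, for $1\le p\le\infty$,
\begin{equation}\label{e.four}
\|Tu\|_{W^{1,p}}+\|Su\|_{W^{1,p}}\lesssim\|u\|_p,\qquad
\|\wt T\phi\|_{W^{1,p}}+\|\wt S\phi\|_{W^{1,p}}\lesssim\|\phi\|_p .
\end{equation}

\begin{proposition}\label{p.compare}
We have $L_\Gamma T=SL$ on $\Dom(L)$ and $L\wt T=\wt SL_\Gamma$ on $\Dom(L_\Gamma)$. For $1<p<\infty$, $u\in\F$ and $\phi\in\F_\Gamma$,
\begin{align}
\|L_\Gamma^{1/2}Tu\|_p+\|Gu-(Tu)\circ\pi\|_{W^{1,p}}&\lesssim\|L^{1/2}u\|_p,\label{e.down}\\
\|L^{1/2}\wt T\phi\|_p+\|(G_\Gamma\phi)\circ\pi-\wt T\phi\|_{W^{1,p}}&\lesssim\|L_\Gamma^{1/2}\phi\|_p.\label{e.up}
\end{align}
\end{proposition}

\begin{proof}
Put $w=Gu$ and $\psi=G_\Gamma\phi$. By \eqref{e.adj},
\begin{align*}
(w|_\Gamma-Tu,\chi)_{\F_\Gamma}&=\E_\Gamma(w|_\Gamma,\chi)=\int(\chi\circ\pi)\,Lw\dif m&&(\chi\in\F_\Gamma),\\
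(\psi\circ\pi-\wt T\phi,\chi)_{\F}&=\E(\psi\circ\pi,\chi)=\int\chi\,L_\Gamma\psi\dif m_\Gamma&&(\chi\in\F).
\end{align*}
Since $LG=I-G$ on both spaces, it follows that
\begin{equation}\label{e.inter}
\begin{aligned}
L_\Gamma Tu&=w|_\Gamma-Tu=G_\Gamma\big(\pi_*((Lw)m)\big),\\
L\wt T\phi&=\psi\circ\pi-\wt T\phi=G\big((L_\Gamma\psi)m_\Gamma\big).
\end{aligned}
\end{equation}
If $u\in\Dom(L)$, then $Lw=GLu$, and similarly on $\Gamma$. This gives the two intertwining relations. Lemma~\ref{l.heinz} and \eqref{e.four} now bound the first terms in \eqref{e.down} and \eqref{e.up}.

For the second terms, write $w-(Tu)\circ\pi=(w-w\circ\pi)+(w|_\Gamma-Tu)\circ\pi$. By Lemma~\ref{l.fibre}, \eqref{e.inter}, \eqref{e.trace} and Proposition~\ref{p.resolvent},
\[
\|w-(Tu)\circ\pi\|_{W^{1,p}}\lesssim\|Lw\|_p,\qquad \|\psi\circ\pi-\wt T\phi\|_{W^{1,p}}\lesssim\|L_\Gamma\psi\|_p .
\]
Finally, $\|Lw\|_p=\|u-Gu\|_p\le2\|L^{1/2}u\|_p$ by \eqref{e.pseudo}, and the same bound holds on $\Gamma$.
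\end{proof}

\section{Boundedness of the Riesz transform}\label{s.riesz}

\subsection{The low-frequency part}

\begin{proposition}\label{p.low}
Let $1<p<\infty$.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item If $\R p$ holds on $\Gamma$, then $\|\partial Gu\|_{p,\nu}\lesssim\|L^{1/2}u\|_p$ for $u\in\F$.
\item If $\R p$ holds on $\T$, then $\|\partial G_\Gamma\phi\|_p\lesssim\|L_\Gamma^{1/2}\phi\|_p$ for $\phi\in\F_\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (1), $\|\partial((Tu)\circ\pi)\|_{p,\nu}=\|\partial Tu\|_p\lesssim\|L_\Gamma^{1/2}Tu\|_p$, and we apply \eqref{e.down}. In case (2), $\|\partial\wt T\phi\|_{p,\nu}\lesssim\|L^{1/2}\wt T\phi\|_p$, and we apply \eqref{e.up}.
\end{proof}

\subsection{The high-frequency part}

The operator $W$ of Theorem~\ref{t.local} is an $L^2$ contraction. By \ref{it.F2}, the bound \eqref{e.upper} extends to all $r\le100$ with a larger constant.

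\begin{lemma}\label{l.tail}
Assume \eqref{e.upper}. If $0<r\le5$, $b\in\F$ and $|b|\le\alpha\one_{B(x,3r)}$, then
\[
\int_{\T\setminus B(x,9r)}|W\partial b|\dif m\lesssim\alpha .
\]
\end{lemma}

\begin{proof}
Put $B=B(x,3r)$ and $O=\T\setminus B(x,9r)$. The definition of $W$ gives
\[
W\partial b=(I+L)^{1/2}b-(I+L)^{-1/2}b .
\]
The last term has $L^1$ norm at most $\alpha m(B)\lesssim\alpha$.

There is a symmetric measure $\kappa_t$ on $\T\times\T$, with marginals at most $m$, such that $\langle P_tf,h\rangle=\iint f(y)h(z)\dif\kappa_t$ \cite[Lemma~1.4.1]{FOT11}. In particular $\kappa_t(B\times O)\le m(B)$. The function $\eta=\eta_{x,3r}$ equals $1$ on $B$ and $0$ on $O$, so also
\[
\kappa_t(B\times O)\le\frac12\iint(\eta(y)-\eta(z))^2\dif\kappa_t\le\langle\eta-P_t\eta,\eta\rangle\le t\,\E(\eta).
\]
Let $h\in L^2(m)$ with $|h|\le\one_O$. Then $\langle b,h\rangle=0$, and the spectral theorem gives
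\begin{align*}
|\langle(I+L)^{1/2}b,h\rangle|
&=\frac1{2\sqrt\pi}\Big|\int_0^\infty\langle b-e^{-t}P_tb,h\rangle\frac{\mathrm dt}{t^{3/2}}\Big|\\
&\le\alpha\int_0^\infty\min\{m(B),t\,\E(\eta)\}\frac{\mathrm dt}{t^{3/2}}
=4\alpha\big(m(B)\,\E(\eta)\big)^{1/2}.
\end{align*}
Since $m(B)\lesssim r$ and $\E(\eta)\le N_0/(3r)$, the right side is at most $C\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.local}]
Fix $F$ and $\lambda$, and let $\mu=|F|\nu$.

\emph{Step 1: the decomposition.} For $x\in\T$ put
\[
\rho(x)=\sup\{s\in(0,1]:\mu(B(x,s))>\lambda s\},
\]
with $\sup\emptyset=0$. When $\rho(x)>0$, choose $s_x\in(\rho(x)/2,1]$ with $\mu(B(x,s_x))>\lambda s_x$. By the $5r$-covering lemma there are countably many disjoint balls $B(x_i,s_{x_i})$ such that the balls $B(x_i,r_i)$, where $r_i=5s_{x_i}\le5$, cover $\{\rho>0\}$. Then
\begin{equation}\label{e.stop}
\sum_ir_i\le\frac5\lambda\|F\|_{1,\nu},\qquad \mu(B(x_i,s))\le\lambda s\quad\text{whenever }r_i\le s\le1 .
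\end{equation}
Let $Q_i=B(x_i,r_i)\setminus\bigcup_{j<i}B(x_j,r_j)$, and let $F_0=F\one_{\T\setminus\bigcup_iQ_i}$. Outside $\bigcup_iQ_i$ we have $\rho=0$. Lebesgue's differentiation theorem on each segment of the skeleton therefore gives $|F_0|\le\lambda$ $\nu$-a.e. Hence
\begin{equation}\label{e.F0}
\|F_0\|_{2,\nu}^2\le\lambda\|F\|_{1,\nu}.
\end{equation}
Apply Lemma~\ref{l.primitive} with $p=1$ in $B(x_i,r_i)$. It gives $F\one_{Q_i}=\partial b_i+g_i$, with $\alpha=\mu(Q_i)$. Call $i$ \emph{small} if $r_i\le1/5$, and \emph{large} otherwise.

\emph{Step 2: the functions $g_i$ with $i$ small.} By \eqref{e.bg} and \eqref{e.stop},
\[
|g_i|\le\mu(Q_i)/r_i\le\lambda,\qquad \|g_i\|_{1,\nu}\le N_0\mu(Q_i).
\]
Suppose that $r_j\le r_i$ and that $E_{x_i,r_i}$ meets $E_{x_j,r_j}$. Then $d(x_i,x_j)\le4r_i$, and so $Q_j\subset B(x_i,5r_i)$. The sets $Q_j$ are disjoint. Summing over small indices only, and using \eqref{e.stop}, we obtain
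\begin{equation}\label{e.good}
\begin{aligned}
\Big\|\sum_i|g_i|\Big\|_{2,\nu}^2&\le2\sum_i\sum_{j:\,r_j\le r_i}\int|g_ig_j|\dif\nu
\le2N_0\lambda\sum_i\mu(B(x_i,5r_i))\\
&\le10N_0\lambda^2\sum_ir_i\le50N_0\lambda\|F\|_{1,\nu}.
\end{aligned}
\end{equation}
Put $F_{\rm g}=F_0+\sum_{i\text{ small}}g_i$. By \eqref{e.F0} and \eqref{e.good}, $\|WF_{\rm g}\|_2^2\lesssim\lambda\|F\|_{1,\nu}$.

\emph{Step 3: the functions $g_i$ with $i$ large.} Let $h\in L^2(m)$ with $|h|\le1$. The continuous function $u=(I+L)^{-1/2}h$ satisfies $|u|\le1$. By \eqref{e.div},
\[
|\langle Wg_i,h\rangle|=\Big|\int g_i\,\partial u\dif\nu\Big|\le10N_0\mu(Q_i).
\]
Thus $\|Wg_i\|_1\le10N_0\mu(Q_i)$.

\emph{Step 4: conclusion.} Let $\Omega=\bigcup_iB(x_i,9r_i)$. By \eqref{e.upper} and \eqref{e.stop}, $m(\Omega)\lesssim\lambda^{-1}\|F\|_{1,\nu}$. We have
\[
F-F_{\rm g}=\sum_{i\text{ small}}\partial b_i+\sum_{i\text{ large}}(\partial b_i+g_i).
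\]
Both series converge in $L^2(\nu)$, by \eqref{e.good} and the disjointness of the $Q_i$. Lemma~\ref{l.tail}, Step~3 and Fatou's lemma give
\[
\int_{\T\setminus\Omega}|W(F-F_{\rm g})|\dif m\lesssim\sum_i\mu(Q_i)\le\|F\|_{1,\nu}.
\]
Chebyshev's inequality, applied to $WF_{\rm g}$ and to $\one_{\T\setminus\Omega}W(F-F_{\rm g})$, now proves \eqref{e.weak}. By the Marcinkiewicz theorem, $W$ is bounded from $L^q(\nu)$ to $L^q(m)$ for $1<q\le2$. The last assertion follows by duality.
\end{proof}

\begin{corollary}\label{c.high}
Assume \eqref{e.upper}. For $u\in\F$, $2\le p<\infty$ and $1<q\le2$,
\begin{align}
\|\partial(u-Gu)\|_{p,\nu}&\lesssim\|L^{1/2}u\|_p,\label{e.high}\\
\|L^{1/2}u\|_q&\lesssim\|u\|_{W^{1,q}}.\label{e.localrev}
\end{align}
Moreover, for $2\le p<\infty$, $\R p$ holds on $\T$ if and only if it holds on $\Gamma$.
\end{corollary}

\begin{proof}
The operator $J=L^{1/2}(I+L)^{-1/2}$ is bounded on every $L^p(m)$ by Lemma~\ref{l.mult}. The two estimates follow from Theorem~\ref{t.local} and the identities
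\[
u-Gu=(I+L)^{-1/2}JL^{1/2}u,\qquad L^{1/2}u=J\big((I+L)^{-1/2}u+W\partial u\big).
\]
They hold on $\Gamma$ too, by Lemma~\ref{l.core}(1). The last assertion follows from \eqref{e.high} on both spaces, Proposition~\ref{p.low} and \eqref{e.Rform}.
\end{proof}

\subsection{The one-dimensional case}

The next argument was used in \cite{BCC26b} for Ahlfors $1$-regular trees.

\begin{proposition}\label{p.onedim}
If $1<q<2$ and $\M q$ holds, then $\R q$ holds. In particular, $\R q$ holds on $\Gamma$ for all $q\in(1,2]$.
\end{proposition}

\begin{proof}
We have $m(B(x,r))\gtrsim r$ for $r\le1$. The $5r$-covering lemma gives $\mathcal H^1(O)\lesssim m(O)$ for open sets $O$. By outer regularity of $m$, we have $\nu=\theta m$ with $\theta$ bounded. The operator $\mathsf Du=\theta^{1/2}\partial u$ from $\F$ to $L^2(m)$ is closed, and $\mathsf D^*\mathsf D=L$. Also $\mathsf Du=0$ a.e.\ on $\{u=0\}$, because the derivative of an absolutely continuous function vanishes a.e.\ on a level set. Theorem~\ref{t.CJLL} gives
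\[
\int|\partial u|^q\dif\nu=\int\theta^{1-q/2}|\mathsf Du|^q\dif m\lesssim\|L^{1/2}u\|_q^q.\qedhere
\]
\end{proof}

\subsection{Reverse Riesz inequality}

\begin{proposition}\label{p.reverse}
Assume \eqref{e.upper}, and let $1<q<2$. Then $\RR q$ holds on $\T$ if and only if it holds on $\Gamma$.
\end{proposition}

\begin{proof}
By Proposition~\ref{p.onedim}, $\R q$ holds on $\Gamma$. Proposition~\ref{p.low}(1) and \eqref{e.pseudo} therefore give
\begin{equation}\label{e.uGu}
\|u-Gu\|_{W^{1,q}}\lesssim\|\partial u\|_{q,\nu}+\|L^{1/2}u\|_q\qquad(u\in\F).
\end{equation}
The same estimate holds on $\Gamma$, which is a core of itself.

Assume $\RR q$ on $\Gamma$. Let $u\in\F$ and $\phi=u|_\Gamma$, so that $\|L_\Gamma^{1/2}\phi\|_q\lesssim\|\partial u\|_{q,\nu}$. Write
\[
u-\wt T\phi=(u-u\circ\pi)+(\phi-G_\Gamma\phi)\circ\pi+\big((G_\Gamma\phi)\circ\pi-\wt T\phi\big).
\]
The $W^{1,q}$ norm of each term is at most $C\|\partial u\|_{q,\nu}$. This follows from \eqref{e.hang} for the first term, from \eqref{e.trace} and \eqref{e.uGu} for the second, and from \eqref{e.up} for the third. By \eqref{e.localrev} and \eqref{e.up},
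\[
\|L^{1/2}u\|_q\lesssim\|u-\wt T\phi\|_{W^{1,q}}+\|L^{1/2}\wt T\phi\|_q\lesssim\|\partial u\|_{q,\nu}.
\]

Conversely, assume $\RR q$ on $\T$. Let $\phi\in\F_\Gamma$ and $u=\phi\circ\pi$, so that $\|L^{1/2}u\|_q\lesssim\|\partial\phi\|_q$. The function $\phi-Tu$ is the restriction to $\Gamma$ of $(u-Gu)+(Gu-(Tu)\circ\pi)$. By \eqref{e.trace}, \eqref{e.uGu} and \eqref{e.down}, its $W^{1,q}$ norm is at most $C\|\partial\phi\|_q$. Then \eqref{e.localrev} on $\Gamma$ and \eqref{e.down} give
\[
\|L_\Gamma^{1/2}\phi\|_q\lesssim\|\phi-Tu\|_{W^{1,q}}+\|L_\Gamma^{1/2}Tu\|_q\lesssim\|\partial\phi\|_q.\qedhere
\]
\end{proof}

For the necessity of $\M p$ we test on cutoff functions, as in \cite[Proposition~4.7]{BCC26a}. An energy estimate takes the place of the heat kernel bound used there.

\begin{proposition}\label{p.necessary}
Assume that $m$ is locally doubling, as in Theorem~\ref{t.core}. Then $\RR q$ implies $\M{q'}$, for every $q\in(1,\infty)$.
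\end{proposition}

\begin{proof}
Let $x\in\T$ and $r\le1$, and put $\omega=m(B(x,r))$ and $\eta=\eta_{x,r}$. Choose $y$ with $d(x,y)=4r$. Then $\eta=1$ on $B(x,r)$ and $\eta=0$ on $B(y,r)$. By local doubling and \ref{it.F2}, $m(B(y,r))\asymp\omega\asymp\|\eta\|_2^2$.

Let $w=(I+tL)^{-1}\eta$. Since $t\,\E(w)\le\|\eta\|_2^2$, the estimate \eqref{e.morrey} gives $\osc_{B(x,5r)}w\lesssim(r\omega/t)^{1/2}$. Take $t=Kr\omega$, with a constant $K$ so large that this oscillation is at most $1/2$. Then $w\le3/4$ throughout $B(x,r)$, or $w\ge1/4$ throughout $B(y,r)$. By \eqref{e.pseudo}, $\RR q$ and Lemma~\ref{l.cutoff},
\[
\omega^{1/q}\lesssim\|\eta-w\|_q\le2t^{1/2}\|L^{1/2}\eta\|_q\lesssim(r\omega)^{1/2}r^{1/q-1}.
\]
Thus $(\omega/r)^{1/q-1/2}\lesssim1$, which is $\M{q'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.core}]
The case $p=2$ is trivial. By \eqref{e.duality} and Proposition~\ref{p.necessary}, $\R p\Rightarrow\RR{p'}\Rightarrow\M p$ on $\T$. So we may assume $\M p$. If $p<2$, Proposition~\ref{p.onedim} and \eqref{e.duality} give $\R p$ and $\RR{p'}$ on both spaces. If $p>2$, then \eqref{e.upper} holds, and we apply Corollary~\ref{c.high} and Proposition~\ref{p.reverse}.
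\end{proof}

\section{Sufficient conditions at large scales}\label{s.large}

\subsection{Poincar\'e inequality and semigroup gradient bounds}

We say that $\Gamma$ satisfies $(\mathrm P)$ if \eqref{e.PI} holds on $\Gamma$ for all $r>0$.

\begin{lemma}\label{l.PI}
If $\T$ satisfies $\PI$, then $\Gamma$ satisfies $(\mathrm P)$.
\end{lemma}

\begin{proof}
For $r\le1$, use \eqref{e.morrey} and $m_\Gamma(B(x,r))\lesssim r$. Let $r\ge1$, $\phi\in\F_\Gamma$ and $u=\phi\circ\pi$. For any $c\in\mathbb R$, \eqref{e.morrey} and \ref{it.F2} give
\begin{align*}
\int_{B(x,r)}|\phi-c|^2\dif m_\Gamma&\lesssim\sum_{v\in\net\cap B(x,r+1)}\ \sup_{B(v,1)}|u-c|^2\\
&\lesssim\int_{B(x,r+2)}|u-c|^2\dif m+\int_{B(x,r+2)}|\partial u|^2\dif\nu .
\end{align*}
Now apply $\PI$ to $u$, and recall that $|\partial u|=\one_\Gamma|\partial\phi|$.
\end{proof}

\begin{lemma}\label{l.SG}
Let $2\le p\le\infty$. If $\T$ satisfies $\SG p$, then
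\begin{equation}\label{e.additive}
\|\partial\phi\|_p\lesssim t^{-1/2}\|\phi\|_p+t^{1/2}\|L_\Gamma\phi\|_p\qquad(t>0,\ \phi\in\Dom(L_\Gamma)).
\end{equation}
\end{lemma}

\begin{proof}
First let $t\le1$. For $p=\infty$, \eqref{e.additive} follows from Lemma~\ref{l.localgrad} on $\Gamma$ with $r=\sqrt t$. So $\sqrt t\,\partial(I+tL_\Gamma)^{-1}$ is uniformly bounded for the $L^\infty$ norms. It is also a contraction on $L^2$. Interpolate, and apply the result to $\phi+tL_\Gamma\phi$.

Now let $t\ge1$. For $u\in\Dom(L)$, write
\[
u=P_tu+\int_1^tP_sLu\dif s+y,\qquad y=u-P_1u .
\]
We have $y=G(y+Ly)$ and $\|y+Ly\|_p\le3\|Lu\|_p$. So $\SG p$ and Proposition~\ref{p.resolvent} give
\[
\|\partial u\|_{p,\nu}\lesssim t^{-1/2}\|u\|_p+t^{1/2}\|Lu\|_p .
\]
Take $u=\wt T\phi$, for which $Lu=\wt SL_\Gamma\phi$. By \eqref{e.four}, $\|\partial\wt T\phi\|_{p,\nu}$ is bounded by a multiple of the right side of \eqref{e.additive}. By \eqref{e.inter},
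\[
\phi\circ\pi=\wt T\phi+\wt SL_\Gamma\phi+(G_\Gamma L_\Gamma\phi)\circ\pi .
\]
The last two terms have $W^{1,p}$ norm at most $C\|L_\Gamma\phi\|_p$, and \eqref{e.additive} follows.
\end{proof}

That gradient bounds can imply heat kernel bounds is a known phenomenon; see \cite{CS10}. We need the following form of it.

\begin{lemma}\label{l.SGtoP}
If $\T$ satisfies $\UVG$ and $\SG\infty$, then $\Gamma$ satisfies $(\mathrm P)$.
\end{lemma}

\begin{proof}
For $\Lambda>0$, let $X_\Lambda$ be the range of $\one_{[0,\Lambda]}(L_\Gamma)$. Let $A$ be the best constant in $\|\phi\|_\infty\le A\|\phi\|_2$ for $\phi\in X_\Lambda$. It is finite by \eqref{e.amalgam}. If $\phi\in X_\Lambda$, then $L_\Gamma\phi\in X_\Lambda$. So \eqref{e.additive} with $p=\infty$ and $t=1/\Lambda$ gives
\[
\|\partial\phi\|_\infty\le C_1\Lambda^{1/2}A\|\phi\|_2 .
\]
Averaging \eqref{e.morrey} over a ball of radius $r$, we also have
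\[
\|\phi\|_\infty\le CV_\Gamma(r)^{-1/2}\|\phi\|_2+r\|\partial\phi\|_\infty .
\]
The choice $r=(2C_1)^{-1}\Lambda^{-1/2}$ yields $A\lesssim V_\Gamma(\Lambda^{-1/2})^{-1/2}$.

Split $P_t^\Gamma f$ according to the spectral intervals $[(k-1)/t,k/t)$, $k\ge1$. The $k$-th piece lies in $X_{k/t}$ and has $L^2$ norm at most $e^{1-k}\|f\|_2$. Summing, and using the doubling of $V_\Gamma$, we get
\[
\|P_t^\Gamma f\|_\infty+\sqrt t\,\|\partial P_t^\Gamma f\|_\infty\lesssim V_\Gamma(\sqrt t)^{-1/2}\|f\|_2 .
\]
By the semigroup property, the heat kernel $p_t$ of $\Gamma$ therefore satisfies
\begin{equation}\label{e.lip}
p_t(x,y)\lesssim\frac1{V_\Gamma(\sqrt t)},\qquad |p_t(x,y)-p_t(x,x)|\lesssim\frac{d(x,y)}{\sqrt t\,V_\Gamma(\sqrt t)} .
\end{equation}
Theorem~\ref{t.graph}(1) gives the Gaussian bound \eqref{e.gauss} and conservativeness. Hence $p_{t/2}(x,\cdot)$ has mass at least $1/2$ in $B(x,K\sqrt t)$, for a large constant $K$. By the Cauchy--Schwarz inequality, $p_t(x,x)=\|p_{t/2}(x,\cdot)\|_2^2\gtrsim V_\Gamma(\sqrt t)^{-1}$. By \eqref{e.lip}, this lower bound extends to $p_t(x,y)$ for $d(x,y)\le c\sqrt t$. Now apply Theorem~\ref{t.graph}(2).
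\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
By Remark~\ref{r.main}(b) and Corollary~\ref{c.high}, for $p\ge2$ the property $\R p$ holds on $\T$ if and only if it holds on $\Gamma$. In both parts of the theorem, $\Gamma$ satisfies $\mathrm{UVG}(V_\Gamma)$ and $(\mathrm P)$, by Lemmas~\ref{l.core}(3), \ref{l.PI} and~\ref{l.SGtoP}. By Theorem~\ref{t.graph}(3), the set of $p\in(2,\infty)$ for which $\R p$ holds is a non-empty interval $(2,p_*)$.

Let $p\in(2,\infty)$. If $\R p$ holds, then $\SG p$ follows from \eqref{e.analytic}. Conversely, assume $\SG p$. Take $\phi=P_t^\Gamma f$ in \eqref{e.additive} and use \eqref{e.analytic}. This gives $\|\partial P_t^\Gamma f\|_p\lesssim t^{-1/2}\|f\|_p$ for all $t>0$. By Theorem~\ref{t.graph}(3), $\R p$ holds on $\Gamma$, and hence on $\T$. This proves the equivalences in (2).

In case (1), interpolation between $\SG\infty$ and the spectral bound $\SG2$ gives $\SG p$ for all $p\in(2,\infty)$. Hence $p_*=\infty$. In both cases the reverse inequalities follow from \eqref{e.duality}.
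\end{proof}

\subsection{Group actions and spectral gaps}

For group actions we exchange the two variables of the heat kernel by means of the action. This device is known for groups and for covering manifolds; see \cite{HSC93,Dun04}.

\begin{proof}[Proof of Corollary~\ref{c.app}]
By \eqref{e.duality}, it suffices to prove $\R p$ for $p\in[2,\infty)$.

(1) Let $H$ be the group, and choose an invariant core $\Gamma$. By Corollary~\ref{c.high}, and Theorem~\ref{t.main}(1) applied to $\Gamma$, it suffices to prove $\SG\infty$ on $\Gamma$. So we may assume that $\T=\Gamma$ and $m=\nu$. Then $H$ preserves $m$ and the heat kernel.

We first verify $\PI$. Fix $o\in\T$. By the \v Svarc--Milnor lemma, $H$ has a finite symmetric generating set $\Sigma$, and $h\mapsto ho$ is a quasi-isometry. Choose $R$ so that $\Sigma o\subset B(o,R)$ and the balls $B_h=B(ho,R)$ cover $\T$. They have bounded overlap by \eqref{e.proper}. Hence the word ball $H_n$ of radius $n$ has cardinality comparable to $V(n)$. The Poincar\'e inequality on groups \cite[Theorem~2.2]{Kle10} then reads
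\[
\min_c\sum_{h\in H_n}|f(h)-c|^2\lesssim n^2\sum_{h\in H_{3n}}\sum_{s\in\Sigma}|f(hs)-f(h)|^2 .
\]
Apply it to $f(h)=u(ho)$. By \eqref{e.morrey}, both $\sup_{B_h}|u-f(h)|^2$ and $|f(hs)-f(h)|^2$ are at most $R\int_{B_h}|\partial u|^2\dif m$. Summation gives \eqref{e.PI} for $x=o$ and $r\ge1$, and cocompactness gives it for all $x$. By Lemma~\ref{l.PI} and Theorem~\ref{t.graph}(2), the Gaussian bound \eqref{e.gauss} holds.

Put $u=p_t(x,\cdot)$. Let $\chi$ be a $t^{-1/2}$-Lipschitz function with $\one_{B(z,\sqrt t)}\le\chi\le\one_{B(z,2\sqrt t)}$. Pairing $Lu$ with $\chi^2u$ gives
\[
\int\chi^2|\partial u|^2\dif m\le4\int u^2|\partial\chi|^2\dif m+2\int\chi^2|u\,Lu|\dif m .
\]
With \eqref{e.gauss} and the Cauchy--Schwarz inequality, this yields $\int_{B(z,\sqrt t)}|\partial u|\dif m\lesssim t^{-1/2}e^{-cd(x,z)^2/t}$. Summing over $z$ in a maximal $\sqrt t$-separated set, we get $\|\partial p_t(x,\cdot)\|_1\lesssim t^{-1/2}$.

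Let $K$ be compact with $HK=\T$, and let $y,y'\in B(z,3)$. By invariance, \eqref{e.morrey} with $p=1$, and \eqref{e.proper},
\begin{align*}
\int|p_t(x,y)-p_t(x,y')|\dif m(x)&\le\int_K\sum_{h\in H}|p_t(x,hy)-p_t(x,hy')|\dif m(x)\\
&\lesssim\sup_x\|\partial p_t(x,\cdot)\|_1\lesssim t^{-1/2}.
\end{align*}
Thus $\osc_{B(z,3)}P_tf\lesssim t^{-1/2}\|f\|_\infty$. Also $\|LP_tf\|_\infty\lesssim t^{-1}\|f\|_\infty$ by \eqref{e.gauss}. Lemma~\ref{l.localgrad} with $r=1$ and $p=\infty$ now gives $\SG\infty$.

(2) By interpolation, $\|P_t\|_{p\to p}\le e^{-c_pt}$ for some $c_p>0$. So $L^{-1/2}$ is bounded on $L^p(m)$. By Proposition~\ref{p.resolvent}, $\|\partial Gu\|_{p,\nu}\lesssim\|u\|_p\lesssim\|L^{1/2}u\|_p$. Adding \eqref{e.high} gives \eqref{e.Rform}.
\end{proof}

\subsection{Example: graphs with branching at prescribed scales}

\begin{example}\label{ex.comb}
Let $\Gamma_0$ be an infinite, connected, simple graph of bounded degree, whose edges are unit segments. Let $\mathcal K$ be an infinite set of positive integers, and put $k(n)=\#(\mathcal K\cap[1,n])$. Suppose that $\Gamma_{n-1}$ has been constructed, with edges of length $2^{1-n}$. To obtain $\Gamma_n$, halve every edge, and if $n\in\mathcal K$, attach a new edge of length $2^{-n}$ at its midpoint. Thus every edge has two or three children. Let $\T$ be the completion of $\bigcup_n\Gamma_n$ in the path metric.

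For an edge of $\Gamma_n$, call the closure of the union of its descendants an \emph{$n$-cell}. By induction on the depth of a descendant, every point of an $n$-cell is within $2^{-n-1}$ of the midpoint of the edge. So $n$-cells are compact trees of diameter $2^{-n}$. They meet only at vertices of $\Gamma_n$, whose degrees are bounded uniformly in $n$. Hence $\T$ is proper and geodesic, and its balls of radius $1/2$ are real trees. Collapsing the added branches shows that $\Gamma_0$ is a core.

Let $m$ give mass $1$ to every $0$-cell, and let it divide the mass of each cell equally among its children. If $2^{-n}<r\le2^{1-n}$, a ball of radius $r$ contains an $n$-cell and meets boundedly many of them. Therefore
\[
m(B(x,r))\asymp2^{-n}(2/3)^{k(n)}.
\]
After rescaling, Framework~\ref{f.main} holds and $m$ is locally doubling. The condition $\M p$ holds exactly when $p\ge2$. Consider two choices of $\Gamma_0$.
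\begin{enumerate}[(i),leftmargin=*]
\item If $\Gamma_0$ is a Cayley graph of $\mathbb Z^d$ or of the discrete Heisenberg group, then $\UVG$ holds and Corollary~\ref{c.app}(1) applies to $\T$.
\item If $\Gamma_0$ is the $3$-regular tree, then $\sum_v\phi(v)^2\lesssim\sum_{v\sim w}|\phi(v)-\phi(w)|^2$ for square summable $\phi$, by non-amenability. Using \eqref{e.morrey} on each edge, we get $\|\phi\|_2^2\lesssim\E_{\Gamma_0}(\phi)$ for $\phi\in\F_{\Gamma_0}$. So Corollary~\ref{c.app}(2) applies to $\Gamma_0$. Here the volume grows exponentially.
\end{enumerate}
In both cases Theorem~\ref{t.core} shows that, on $\T$ and for $p\in(1,\infty)$,
\[
\R p\iff p\ge2,\qquad \RR p\iff p\le2 .
\]

Finally, take $\Gamma_0=\mathbb Z^d$ and $\mathcal K=\{\lceil(3/2)^j\rceil:j\ge1\}$. Then $V(r)\asymp r/\log(e/r)$ for $r\le1$. By \cite[Theorem~5.6]{BCC26a}, $\HKE$ and $\Grad$ hold with $\Psi$ eventually Gaussian and $\Psi(r)\asymp r^2/\log(e/r)$ near zero. Both alternatives in \eqref{e.dini} fail for this space.
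\end{example}

\appendix
\section{Useful facts}\label{s.appendix}

In the next two lemmas, a \emph{generator} is an injective, non-negative, self-adjoint operator $A$ on the $L^2$ space of a $\sigma$-finite measure such that $e^{-tA}$ is sub-Markovian. For $1<p<\infty$, theorems of Stein and Cowling \cite{Ste70,Cow83} give
\begin{equation}\label{e.stein}
\|tAe^{-tA}\|_{p\to p}\le C_p\quad(t>0),\qquad \|A^{is}\|_{p\to p}\le C_pe^{\pi|s|}\quad(s\in\mathbb R).
\end{equation}

\begin{lemma}\label{l.mult}
Let $A$ be a generator, $t>0$ and $1\le p\le\infty$. On $L^p$, the operator $(I+tA)^{-1/2}$ has norm at most $1$, and $(tA)^{1/2}(I+tA)^{-1/2}$ has norm at most $2$. Consequently,
\begin{equation}\label{e.pseudo}
\|u-(I+tA)^{-1}u\|_p\le2t^{1/2}\|A^{1/2}u\|_p\qquad(u\in\Dom(A^{1/2})),
\end{equation}
and, if $1<p<\infty$,
\begin{equation}\label{e.analytic}
\|(tA)^{1/2}e^{-tA}\|_{p\to p}+\|tAe^{-tA}\|_{p\to p}\le C_p .
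\end{equation}
\end{lemma}

\begin{proof}
The first operator is an average of the semigroup. The second equals $(I-(I+tA)^{-1})^{1/2}$, and the absolute values of the Taylor coefficients of $(1-z)^{1/2}$ sum to $2$. So $Q=(tA)^{1/2}(I+tA)^{-1}$ has norm at most $2$. Now use $u-(I+tA)^{-1}u=Q(tA)^{1/2}u$ and $(tA)^{1/2}e^{-tA}=Q(I+tA)e^{-tA}$, together with \eqref{e.stein}.
\end{proof}

The next lemma is an $L^p$ form of the Heinz--Kato inequality, with the standard proof by imaginary powers.

\begin{lemma}\label{l.heinz}
Let $A$ and $B$ be generators on $L^2(X)$ and $L^2(Y)$, and let $1<p<\infty$. Let $T,S:L^2(X)\to L^2(Y)$ be bounded for both the $L^2$ and the $L^p$ norms. Suppose that $T$ takes values in $\Dom(B)$ and that $BT=SA$ on $\Dom(A)$. Then $\|B^{1/2}Tu\|_p\lesssim\|A^{1/2}u\|_p$ for $u\in\Dom(A^{1/2})$.
\end{lemma}

\begin{proof}
Let $f=A^{1/2}u\in L^p$ and $h\in L^2(Y)\cap L^{p'}(Y)$. Put
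\[
\psi_n(\lambda)=\frac{n\lambda}{1+n\lambda}\cdot\frac n{n+\lambda},\qquad
\Theta_n(z)=\big\langle B^z\psi_n(B)\,T\,A^{-z}\psi_n(A)f,\ h\big\rangle_{L^2(Y)} .
\]
For $0\le\operatorname{Re}z\le1$ we have $|\lambda^{\pm z}\psi_n(\lambda)|\le n$. So $\Theta_n$ is bounded and continuous on this strip, and holomorphic inside it. The operators $\psi_n(A)$ and $\psi_n(B)$ have norm at most $2$ on $L^p$. Since $A^{-1-is}\psi_n(A)f\in\Dom(A)$,
\[
\Theta_n(1+is)=\big\langle B^{is}\psi_n(B)\,S\,A^{-is}\psi_n(A)f,\ h\big\rangle_{L^2(Y)} .
\]
By \eqref{e.stein}, $|e^{z^2}\Theta_n(z)|\lesssim\|f\|_p\|h\|_{p'}$ on both boundary lines, uniformly in $n$. The three lines theorem gives the same bound at $z=1/2$. The operator $B^{1/2}T$ is bounded on $L^2$ by the closed graph theorem, and $\psi_n(A)$ and $\psi_n(B)$ converge strongly to the identity. Hence $\Theta_n(1/2)\to\langle B^{1/2}Tu,h\rangle_{L^2(Y)}$, and the claim follows by duality.
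\end{proof}

\begin{theorem}[{\cite[Theorem~5.1]{CJLL26}}]\label{t.CJLL}
Let $X$ be a $\sigma$-finite measure space, and let $\mathsf D$ be a closed, densely defined operator on real $L^2(X)$. Put $A=\mathsf D^*\mathsf D$. Suppose that $e^{-tA}$ is sub-Markovian and that $\one_{\{u=0\}}\mathsf Du=0$ for $u\in\Dom(\mathsf D)$. Then $\|\mathsf Du\|_q\le C_q\|A^{1/2}u\|_q$ for $1<q\le2$ and $u\in\Dom(\mathsf D)$.
\end{theorem}

A core is a complete, non-compact, locally finite metric graph. Its Dirichlet form is strongly local and regular, with carr\'e du champ $|\partial\phi|^2$ and intrinsic distance $d$. The following known results therefore apply to it.

\begin{theorem}\label{t.graph}
Let $\Gamma$ be a core satisfying $\mathrm{UVG}(V_\Gamma)$.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item The semigroup $P_t^\Gamma$ is conservative and has a continuous kernel $p_t$. If $p_t(x,y)\lesssim V_\Gamma(\sqrt t)^{-1}$ for all $t,x,y$, then
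\begin{equation}\label{e.gauss}
p_t(x,y)+t\Big|\frac{\mathrm d}{\mathrm dt}p_t(x,y)\Big|\lesssim\frac{e^{-cd(x,y)^2/t}}{V_\Gamma(\sqrt t)} .
\end{equation}
\item $(\mathrm P)$ holds if and only if \eqref{e.gauss} holds and, for some $c>0$, $p_t(x,y)\gtrsim V_\Gamma(\sqrt t)^{-1}$ whenever $d(x,y)\le c\sqrt t$.
\item Assume $(\mathrm P)$. For $p\in(2,\infty)$, $\R p$ holds on $\Gamma$ if and only if $\sup_{t>0}\sqrt t\,\|\partial P_t^\Gamma\|_{p\to p}<\infty$. The set of such $p$ is an interval $(2,p_*)$ with $p_*>2$.
\end{enumerate}
\end{theorem}

\begin{proof}[References]
In (1), conservativeness is from \cite{Stu94}, and the Gaussian factor is from \cite{CS08}. For continuity and the time derivative, see \cite[Lemmas~2.16 and~3.7]{BCC26a}. For (2), see \cite{Stu96} and \cite[Proposition~3.14]{BCC26a}. By \cite[Theorem~2.4]{Stu96}, the dilation of the ball in $(\mathrm P)$ can be removed.

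The equivalence in (3) is \cite[Theorem~1.9]{CJKS20}, and open-endedness is its corollary in \cite[Section~1.2]{CJKS20}. That theorem also shows that both properties are equivalent to
\[
\Big(\fint_{B(x,r)}|\partial h|^p\dif m_\Gamma\Big)^{1/p}\le\frac Cr\fint_{B(x,2r)}|h|\dif m_\Gamma\qquad\text{for $h$ harmonic in }B(x,2r).
\]
This inequality holds for some $p>2$ by the argument of \cite[Section~2.1]{AC05}, whose ingredients are valid on complete doubling spaces. Namely, $(\mathrm P)$ improves to a $(2,s)$-Poincar\'e inequality with $s<2$ \cite{KZ08,HK00}. With Caccioppoli's inequality, this gives a weak reverse H\"older inequality for $|\partial h|$ from $L^s$ to $L^2$. Gehring's lemma \cite[Chapter~3]{BB11} raises the exponent $2$ to some $p>2$. Caccioppoli's inequality and the mean value inequality then give the right side above.
\end{proof}

\end{document}
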